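\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\f}{\mathbf f}
\newcommand{\uu}{\mathbf u}
\newcommand{\la}{\boldsymbol\lambda}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\GNP}{GNP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{Newton polygons of character sums and Wronskians.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
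Blache showed that the generic Newton polygon of the exponential sums attached
to a direct sum of segments tends to the Hodge polygon as the characteristic
grows, and that the same holds for the reductions of a general sum of
one-variable polynomials. His proof rests on several earlier theorems on Newton
polygons in one variable. We give a short proof which uses none of them. The
main step is a substitution under which the relevant minors of Dwork's matrix
degenerate to products of two Wronskians.
\end{abstract}

\subjclass[2020]{11T23, 11M38, 52B20}
\keywords{Character sums, $L$-functions, Newton polygons, Wronskians}
\maketitle

\tableofcontents

\section{Introduction}

Write $k=\F_q$ with $q=p^a$, and $k_r=\F_{q^r}$. Fix a primitive $p$-th root of
unity $\zeta\in\overline\Q_p$ and put $\psi_r(x)=\zeta^{\Tr_{k_r/\F_p}(x)}$. A
Laurent polynomial $f$ over $k$ in $\x=(x_1,\dots,x_n)$ gives rise to
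\[
S_r(f)=\sum_{\x\in(k_r^\times)^n}\psi_r(f(\x)),\qquad
L(f;T)=\exp\Big(\sum_{r\ge1}S_r(f)\frac{T^r}{r}\Big).
\]
The \emph{polytope} $\Delta$ of $f$ is the convex hull of its exponents and of
the origin; we assume that it has dimension $n$. For a face $\Gamma$, let
$f_\Gamma$ be the sum of the terms of $f$ with exponent in $\Gamma$. One calls
$f$ \emph{nondegenerate} if $f_\Gamma$ has no critical point in
$(\overline k^\times)^n$ whenever $0\notin\Gamma$.

The \emph{weight} of a vector $\uu$ is
$w_\Delta(\uu)=\inf\{\rho\ge0:\uu\in\rho\Delta\}$, which is $\infty$ outside the
cone over $\Delta$. With the convention $t^\infty=0$, the series
\[
(1-t)^n\sum_{\uu\in\Z^n}t^{w_\Delta(\uu)}
\]
is a sum of $n!\,\mathrm{Vol}(\Delta)$ powers of $t$. Their exponents are the
slopes of the \emph{Hodge polygon} $\HP(\Delta)$. All our polygons are convex
and start at the origin, and slopes are counted with multiplicity.

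Adolphson and Sperber \cite{AS1} (see also \cite{DL}) proved the following for
nondegenerate $f$. The function $L(f;T)^{(-1)^{n-1}}$ is a polynomial of degree
$n!\,\mathrm{Vol}(\Delta)$, and its $q$-adic Newton polygon satisfies
\begin{equation}\label{hodge}
\NP_q(f)\ge\HP(\Delta),\quad\text{with the same endpoints.}
\end{equation}
The \emph{generic Newton polygon} $\GNP(\Delta,p)$ is the infimum of the
$\NP_q(f)$ over all nondegenerate $f$ with polytope $\Delta$, defined over finite
fields of characteristic $p$. Under a hypothesis on the lattice points of
$\Delta$, Wan \cite[Conjectures 1.11 and 1.12]{Wan} predicted that it tends to
$\HP(\Delta)$ as $p\to\infty$, and that so do the polygons of the reductions of a
general polynomial over $\overline\Q$.

We consider the following polytopes. Let $\f_1,\dots,\f_n\in\Z^n$ be linearly
independent, and let $N$ be the lattice they span. Let
$(d_i,d_i')\neq(0,0)$ be pairs of nonnegative integers, and let $\Delta$ be the
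convex hull of the segments $[-d_i'\f_i,d_i\f_i]$. Blache \cite{B} proved that
$\GNP(\Delta,p)$ tends to $\HP(\Delta)$ when
\begin{itemize}
\item[\it i/] $N=\Z^n$, or more generally
\item[\it ii/] $2\Z^n\subset N$.
\end{itemize}
In both cases he also obtained the second prediction for the family of
polynomials $\sum_ig_i(\x^{\f_i})$. We reprove these results as Theorems
\ref{lim} and \ref{dense}, with an error term $O(1/p)$. The two cases are treated
together. In fact the proof applies whenever $s\Z^n\subset N$, along the primes
$p\equiv1\bmod s$.

\medskip

The argument of \cite{B} is a reduction to one variable, through the faces of a
direct sum of polytopes and the $\ell$-adic K\"unneth formula. The difficulty
lies in the one-variable theorems, which are quoted there. They are due to Zhu
\cite{Zhu1,Zhu2} and Blache--F\'erard \cite{BF} for polynomials, to Li--Zhu
\cite{LZ} and Liu--Niu \cite{LN} for Laurent polynomials, and to
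Blache--F\'erard--Zhu \cite{BFZ} for the twisted sums needed in case {\it ii/}.
These papers look for the leading $p$-adic term of certain minors, which leads to
a minimization over permutations and a search for a monomial that does not
cancel. General polytopes are considered in Zhu's preprint \cite{Zhu3}. More
recently Ren \cite{Ren} obtained an error $O(1/p)$ for the generic slopes
corresponding to Hodge slopes less than one, on any polytope, using an auxiliary
prime and the Cartier operator.

Our proof involves no leading term, no explicit Hasse polynomial, no auxiliary
prime and no computation in cohomology. The nonvanishing comes from one
substitution (Lemma \ref{key}), which serves for polynomials, Laurent polynomials
and twisted sums alike. The open set over $\Q$ comes from the fact that there
are finitely many polynomials of bounded degree and height (Lemma \ref{finite}).
Besides \eqref{hodge}, we only quote the degree of a one-variable $L$-function
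and Dwork's trace formula. Unlike \cite{BF,LN}, we do not determine the generic
polygon for a given $p$.

Several ideas are borrowed. The reduction to twisted sums in one variable is
Blache's, and we only give it an elementary form. The passage from minors to
slopes in Proposition \ref{one} follows \cite[\S4]{Zhu1}, \cite[\S4]{BFZ} and,
most closely, \cite[\S2]{Ren}. From Ren we also take the use of $\F_{p^2}$, and
the principle that any unit coefficient near the Hodge bound is enough. Binomials
and their Vandermonde determinants have been used before, see
\cite[\S6]{Zhu1} and \cite{OZ}. The separation of the two poles appears in
\cite{LZ,BFZ}, and the clearing of factorials in Lemma \ref{finite} goes back to
\cite[\S4]{Zhu1}.

\medskip

Section \ref{sec:poly} computes the Hodge polygon. Section \ref{sec:sums} factors
the sums and recalls the trace formula. The generic polygon is treated in Section
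\ref{sec:gen}, and the reductions of a fixed polynomial in Section \ref{sec:fix}.

\section{Direct sums of segments.}\label{sec:poly}

From now on $\f_i,d_i,d_i',N$ and $\Delta$ are as above, and $s\ge1$ is an
integer such that $s\Z^n\subset N$. Replacing $\f_i$ by $-\f_i$ if necessary, we
assume $d_i>0$. \emph{The prime $p$ is always large and congruent to $1$ modulo
$s$.} In cases {\it i/} and {\it ii/} we take $s=1$ and $s=2$, so that the
congruence is no restriction. We write $\Pi=\Pi'+O(1/p)$ if the slopes of two
polygons can be matched with differences $O(1/p)$. Their heights then differ by
$O(1/p)$ as well.

Let $w_i$ be the weight of the segment $[-d_i',d_i]$. Thus $w_i(u)=u/d_i$ for
$u\ge0$ and $w_i(u)=|u|/d_i'$ for $u<0$. The cosets of $N$ in $\Z^n$ are indexed
by
\[
R=\Big\{\la\in[0,1)^n:\ \sum_i\lambda_i\f_i\in\Z^n\Big\}\subset\tfrac1s\Z^n.
\]

\begin{lem}\label{HP}
The slopes of $\HP(\Delta)$ are the numbers $w_1(u_1)+\dots+w_n(u_n)$, where
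$\la$ runs over $R$ and $u_i$ over $(\lambda_i+\Z)\cap[-d_i',d_i)$.
\end{lem}

\begin{proof}
The points of $\Delta$ are the $\sum u_i\f_i$ with $u_i\in\rho_i[-d_i',d_i]$,
$\rho_i\ge0$ and $\sum\rho_i\le1$. Hence
$w_\Delta(\sum u_i\f_i)=\sum w_i(u_i)$, and
\[
(1-t)^n\sum_{\uu\in\Z^n}t^{w_\Delta(\uu)}
=\sum_{\la\in R}\ \prod_{i=1}^n\Big((1-t)\sum_{u\in\lambda_i+\Z}t^{w_i(u)}\Big).
\]
Adding $d_i$ to $u\ge0$, or $-d_i'$ to $u<0$, raises the weight by $1$. So the
$i$-th factor telescopes to its terms with $-d_i'\le u<d_i$.
\end{proof}

\begin{defi}
A Laurent polynomial is \emph{split} if it has the form
$f=\sum_{i=1}^ng_i(\x^{\f_i})$, where $g_i$ is a Laurent polynomial in one
variable with polytope $[-d_i',d_i]$.
\end{defi}

\begin{lem}\label{nondeg}
A split polynomial $f$ over $k$ has polytope $\Delta$ and is nondegenerate.
\end{lem}

\begin{proof}
The first assertion is clear. A face $\Gamma$ which avoids the origin meets each
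segment $[-d_i'\f_i,d_i\f_i]$ in at most one point, an endpoint. So the exponents
of $f_\Gamma=\sum c_\uu\x^\uu$ are linearly independent, and remain so modulo
large $p$. Hence the vector
$(x_j\,\partial f_\Gamma/\partial x_j)_j=\sum c_\uu\x^\uu\,\uu$ does not vanish
on the torus.
\end{proof}

\section{Exponential sums.}\label{sec:sums}

Let $g=\sum_{l=-d'}^db_lx^l$ be a Laurent polynomial over $k$ with polytope
$[-d',d]$, where $d>0$ and $d'\ge0$. Let $\lambda\in[0,1)\cap\frac1s\Z$, and let
$\omega$ denote the Teichm\"uller lift. Put
\[
S_r(g,\lambda)=\sum_{x\in k_r^\times}\omega(x)^{-(q^r-1)\lambda}\,\psi_r(g(x)).
\]
The $L$-function $L(g,\lambda;T)$ of these sums is a polynomial of degree $d+d'$.
This is classical, and is the case $n=1$ of the degree formula of \cite{AS2}.

\begin{lem}\label{prod}
Let $f=\sum g_i(\x^{\f_i})$ be split. The reciprocal roots of
$L(f;T)^{(-1)^{n-1}}$ are the products $\alpha_1\cdots\alpha_n$, where $\la$ runs
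over $R$ and $\alpha_i$ over the reciprocal roots of $L(g_i,\lambda_i;T)$.
\end{lem}

\begin{proof}
Consider the endomorphism $\varphi(\x)=(\x^{\f_1},\dots,\x^{\f_n})$ of
$(k_r^\times)^n$. Its kernel and cokernel have the same order, so
$\#\varphi^{-1}(\y)=\sum_\chi\chi(\y)$, summed over the characters with
$\chi\circ\varphi=1$. Each character is uniquely of the form
$\chi(\y)=\prod\omega(y_i)^{-(q^r-1)\lambda_i}$ with
$\lambda_i\in[0,1)\cap\frac1{q^r-1}\Z$, and $\chi\circ\varphi=1$ means that
$\sum\lambda_i\f_i\in\Z^n$. Since $s$ divides $q^r-1$, every $\la\in R$ occurs.
Therefore
\[
S_r(f)=\sum_{\la\in R}\prod_{i=1}^nS_r(g_i,\lambda_i).
\]
It remains to insert $S_r(g_i,\lambda_i)=-\sum\alpha_i^r$.
\end{proof}

We now recall Dwork's description of $L(g,\lambda;T)$. Let $w$ be the weight of
$[-d',d]$, let $\Lambda=\{u\in\lambda+\Z:w(u)<\infty\}$, and put
$w(I)=\sum_{i\in I}w(i)$ for finite $I\subset\Lambda$. Since $p\equiv1\bmod s$,
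the number $pi-j$ is an integer for $i,j\in\Lambda$.

The Artin--Hasse series $E(t)=\exp(\sum_{i\ge0}t^{p^i}/p^i)$ lies in
$\Z_{(p)}[[t]]$ and agrees with $\exp t$ in degrees less than $p$. Define power
series $F_m$ and $D_{I,J}$ in the variables $X_{-d'},\dots,X_d$ by
\[
\prod_{l=-d'}^dE(X_lx^l)=\sum_{m\in\Z}F_mx^m,\qquad
D_{I,J}=\det(F_{pi-j})_{i\in I,\,j\in J},
\]
where $I,J\subset\Lambda$ are finite sets of the same size. We write $D_I$ for
$D_{I,I}$.

A monomial $\prod X_l^{e_l}$ of $F_{pi-j}$ satisfies $pi=j+\sum le_l$. As $w$ is
subadditive and $w(l)\le1$, its degree is at least $pw(i)-w(j)$. Hence
\begin{equation}\label{deg}
\text{every monomial of $D_{I,J}$ has degree at least $pw(I)-w(J)$.}
\end{equation}

\begin{defi}
The \emph{excess} of a monomial of $F_{pi-j}$, or of $D_{I,J}$, is its degree
minus the lower bound just given. It is nonnegative, and it is additive in the
expansion of a determinant.
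\end{defi}

Normalize the valuation by $\ord p=p-1$. Let $\pi$ be the zero of
$\sum t^{p^i}/p^i$ with $\ord\pi=1$ and $E(\pi)=\zeta$. Let $\Z_q$ be the
unramified extension of $\Z_p$ with residue field $k$, and $\tau$ its Frobenius
automorphism, extended by $\tau(\pi)=\pi$. We write $F_m(g)$ and $D_{I,J}(g)$ for
the values at $X_l=\pi\omega(b_l)$, and put
$A=(F_{pi-j}(g))_{i,j\in\Lambda}$. After conjugation by the diagonal matrix
$(\pi^{w(i)})$, row $i$ has order at least $(p-1)w(i)$, so $A$ defines a
completely continuous operator. \emph{Dwork's trace formula} (\cite{Dw,AS2}; see
\cite[\S3.2]{BFZ} for one variable) states that the entire function
$C(T)=\det(1-TA^{\tau^{a-1}}\cdots A^\tau A)$ satisfies
\begin{equation}\label{trace}
C(T)=L(g,\lambda;T)\,C(qT).
\end{equation}
By the Cauchy--Binet formula, the coefficient of $(-T)^m$ in $C(T)$ is
\begin{equation}\label{CB}
c_m=\sum_{I_0,\dots,I_{a-1}}\ \prod_{t=0}^{a-1}\tau^t\big(D_{I_{t+1},I_t}(g)\big),
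\end{equation}
where the $I_t$ run over the $m$-element subsets of $\Lambda$, and $I_a=I_0$.

\section{Asymptotic behaviour, generic polygons.}\label{sec:gen}

This section proves the main result.

\begin{theo}\label{lim}
As $p\to\infty$ with $p\equiv1\bmod s$, we have
$\GNP(\Delta,p)=\HP(\Delta)+O(1/p)$. In particular, in cases {\it i/} and
{\it ii/},
\[
\lim_{p\to\infty}\GNP(\Delta,p)=\HP(\Delta).
\]
\end{theo}

We begin in one variable, with $d,d',\lambda$ fixed, and put $\kappa=d^2+d'^2$.
Call a nonempty set \emph{initial} if it has the form
$I=\{i\in\Lambda:w(i)\le c\}$ with $c<1$. There are finitely many initial sets,
and they do not depend on $p$.

\begin{lem}\label{key}
For every initial set $I$, the series $D_I$ has a homogeneous component $P_I$ of
excess at most $\kappa$ which is nonzero modulo $p$.
\end{lem}

\begin{proof}
The components of excess at most $\kappa$ only involve terms of excess at most
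$\kappa$ of the entries $F_{pi-j}$. These terms have degree at most
$pw(i)+\kappa<p$, so we may replace $E$ by $\exp$. Having done so, we substitute
\[
\sum_lX_lx^l=Xx^d+Yx+X'(z/x)^{d'}+Y'(z/x),
\]
with $X'=Y'=0$ if $d'=0$. Each $X_l$ becomes a linear form in $X,Y,X',Y'$ over
$\Z[z]$. So it suffices to find, after this substitution, a monomial of $D_I$
whose coefficient is a $p$-adic unit and whose degree in $X,Y,X',Y'$ is at most
$(p-1)w(I)+\kappa$.

Write $\exp(Xx^d+Yx)=\sum G_mx^m$ and $\exp(X'x^{d'}+Y'x)=\sum G'_mx^m$, with
$G_m=G'_m=0$ for $m<0$. Then $F_m=\sum_{e}G_{m+e}G'_ez^e$, so for every $m\in\Z$
we have both
\[
F_m=G_m+O(z)\qquad\text{and}\qquad F_m=z^{-m}\big(G'_{-m}+O(z)\big).
\]
Use the first formula in the rows $i\ge0$ of $D_I$, and the second in the rows
$i<0$. The term of a permutation $\sigma$ of $I$ then carries $z$ to the power
$\sum_{i<0}(\sigma(i)-pi)$. This exponent is smallest exactly when $\sigma$
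preserves the set of negative elements of $I$. The coefficient of that power of
$z$ in $D_I$ is therefore $WW'$, where
\[
W=\det(G_{pi-j})_{i,j\in I^+},\qquad W'=\det(G'_{pi-j})_{i,j\in I^-},
\]
with $I^+=\{i\in I:i\ge0\}$ and $I^-=\{-i:i\in I,\ i<0\}$. An empty determinant
equals~$1$.

We have $I^+=\{j_0,j_0+1,\dots,j_0+h-1\}\subset[0,d)$ for some $j_0$ and some
$h\le d$. Since $\partial G_m/\partial Y=G_{m-1}$, the determinant $W$ is the
Wronskian with respect to $Y$ of the polynomials
\[
G_{pi-j_0}=\sum_{du+v=pi-j_0}\frac{X^uY^v}{u!\,v!},\qquad i\in I^+.
\]
The lowest term in $Y$ of $G_{pi-j_0}$ is given by the Euclidean division
$pi-j_0=du_i+v_i$. The remainders $v_i$ are distinct, because $p$ is prime to $d$
and $h\le d$. The Wronskian is multilinear, and that of $h$ powers of $Y$ is a
monomial whose coefficient is the Vandermonde determinant of their exponents. So
the lowest term in $Y$ of $W$ is
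\[
\frac{\prod_{i<i'}(v_{i'}-v_i)}{\prod_iu_i!\,v_i!}\;
X^{\sum u_i}\,Y^{\sum v_i-\binom h2}.
\]
Its coefficient is a $p$-adic unit, since $u_i\le pw(i)<p$ and $v_i<d<p$. Its
degree is at most $pw(I^+)+h(d-1)\le(p-1)w(I^+)+d^2$. The same argument applies
to $W'$, with $d'$ in place of $d$. The product of the two terms gives the
required monomial.
\end{proof}

Choose such a component $P_I$ for each initial set $I$, and put
\[
\HH_p=X_dX_{-d'}\prod_IP_I\bmod p .
\]
This is a nonzero homogeneous polynomial over $\F_p$, of degree $O(p)$.

\begin{propo}\label{one}
Fix $a\ge1$, and let $g=\sum b_lx^l$ be defined over $\F_{p^a}$, with
$\HH_p(b_{-d'},\dots,b_d)\ne0$. For $p$ large in terms of $d,d',s$ and $a$, the
$q$-adic slopes of $L(g,\lambda;T)$ are the numbers $w(u)$,
$u\in(\lambda+\Z)\cap[-d',d)$, up to errors at most $\kappa/(p-1)$.
\end{propo}

\begin{proof}
Let $I$ be initial. Splitting $D_I$ into homogeneous components gives
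$D_I(g)=\sum_{e\ge(p-1)w(I)}\beta_e\pi^e$ with $\beta_e\in\Z_q$. By hypothesis,
$\beta_e$ is a unit for some $e\le(p-1)w(I)+\kappa$. The terms in which $\beta_e$
is a unit have distinct orders. In the other terms $p$ divides $\beta_e$, so
their order is at least $(p-1)w(I)+p-1$. Hence, for $p-1>\kappa$,
\begin{equation}\label{minor}
\ord D_I(g)\le(p-1)w(I)+\kappa .
\end{equation}

Let $\Pi$ be the polygon with slopes $w(u)$, $u\in\Lambda$. By \eqref{deg}, each
term of \eqref{CB} has order at least $(p-1)\sum_tw(I_t)$. As $\ord q=a(p-1)$,
the $q$-adic Newton polygon $\NP_q(C)$ of $C$ lies on or above $\Pi$.

Now take $m=\#I$ with $I$ initial, and let $\eta>0$ be the least gap between
distinct weights of elements of $\Lambda$. Every other $m$-element subset of
$\Lambda$ has weight at least $w(I)+\eta$. By \eqref{minor}, the term of
\eqref{CB} with all $I_t=I$ has order at most $a(p-1)w(I)+a\kappa$. All other
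terms have order at least $a(p-1)w(I)+(p-1)\eta$. Thus, for $(p-1)\eta>a\kappa$,
\[
\frac{\ord c_m}{\ord q}\le\Pi(m)+\frac\kappa{p-1}.
\]
Let $M=\#\{u\in\Lambda:w(u)<1\}$. The integers $m$ just considered include $M$,
and together with $0$ they give all the vertices of $\Pi$ over $[0,M]$. By
convexity,
\[
\Pi\le\NP_q(C)\le\Pi+\frac\kappa{p-1}\qquad\text{on }[0,M].
\]
So the first $M$ slopes of $C$ are the weights less than $1$, up to
$\kappa/(p-1)$. In particular they are less than $1$ for large $p$. All slopes of
$C(qT)$ are at least $1$, so by \eqref{trace} these $M$ slopes belong to
$L(g,\lambda;T)$.

If $\lambda\neq0$ or $d'=0$, then $M=d+d'$ and we are done. Otherwise one slope
remains, and so does the weight $w(-d')=1$. They differ by at most
$\kappa/(p-1)$, by the equality of endpoints in \eqref{hodge}, applied to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lim}]
Call a split polynomial $f=\sum g_i(\x^{\f_i})$ over $k$ \emph{good} if, for all
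$i$ and all $\la\in R$, the polynomial $\HH_p$ attached to $(d_i,d_i',\lambda_i)$
does not vanish at the coefficients of $g_i$. For bounded $a$, Lemma \ref{prod},
Proposition \ref{one} and Lemma \ref{HP} show that
\begin{equation}\label{good}
\NP_q(f)=\HP(\Delta)+O(1/p)\qquad\text{for every good $f$.}
\end{equation}
Being good means that a certain nonzero polynomial of degree $O(p)$ does not
vanish. This degree is less than $p^2$ for large $p$, so there is a good $f$ over
$\F_{p^2}$. It is nondegenerate by Lemma \ref{nondeg}, whence
$\HP(\Delta)\le\GNP(\Delta,p)\le\NP_{p^2}(f)$.
\end{proof}

\begin{rem}
The congruence on $p$ cannot be dropped when $s=3$. The simplex with vertices
$0$, $(1,0,0)$, $(0,1,0)$, $(1,1,3)$ has Hodge slopes $0,\frac43,\frac53$, and
generic slopes $0,\frac32,\frac32$ for $p\equiv2\bmod3$; see \cite[\S1]{Ren}.
\end{rem}

\section{Asymptotic behaviour, fixed polynomials.}\label{sec:fix}

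For a polynomial $f$ over $\overline\Q$, let $\Q_f$ be the field generated by its
coefficients. We denote by $\p$ any prime of $\Q_f$ above $p$, and by $\F_q$ its
residue field.

\begin{theo}\label{dense}
The space of polynomials
$f=\sum_{i=1}^n\sum_{l=-d_i'}^{d_i}b_{il}\,\x^{l\f_i}$ contains a dense open
subset $\U$, defined over $\Q$, such that every $f\in\U(\overline\Q)$ satisfies
\[
\NP_q(f\bmod\p)=\HP(\Delta)+O(1/p)
\]
as $p\to\infty$ with $p\equiv1\bmod s$. In cases {\it i/} and {\it ii/} we
therefore have $\lim_{p\to\infty}\NP_q(f\bmod\p)=\HP(\Delta)$.
\end{theo}

In view of \eqref{good}, we only have to control how $\HH_p$ depends on $p$. We
return to one variable, with $d,d',\lambda$ fixed.

\begin{lem}\label{finite}
There is a finite set $\mathcal S$ of nonzero elements of
$\Q[X_{-d'},\dots,X_d][(X_dX_{-d'})^{-1}]$, independent of $p$, with the
following property. For large $p$, each $P_I$, multiplied by a suitable $p$-adic
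unit and by suitable powers of $X_d$ and $X_{-d'}$, is congruent modulo $p$ to a
member of $\mathcal S$.
\end{lem}

\begin{proof}
Here ``bounded'' means bounded independently of $p$. Let $i,j\in I$ with $i\ge0$,
and put $\nu_i=\lfloor pw(i)\rfloor+\kappa<p$. A term of excess at most $\kappa$
in $F_{pi-j}$ has the form $\prod_lX_l^{e_l}/e_l!$, where $\sum e_l\le\nu_i$ and
$\sum le_l=pi-j$. Thus
\[
\sum_l(d-l)e_l\le d\nu_i-pi+j\le d\kappa+j .
\]
So the $e_l$ with $l\ne d$ are bounded, and then so is $\nu_i-e_d\ge0$. It
follows that $\nu_i!/e_d!$ is a product of boundedly many integers $pw(i)+y$,
with $y\in\frac1{sd}\Z$ bounded. Each of these is congruent to $y$ modulo $p$.

Multiply row $i$ of $D_I$ by $\nu_i!\,X_d^{-\nu_i}$. The terms just considered
now have bounded exponents, and their coefficients are congruent to rational
numbers with bounded numerator and denominator. Treat the rows $i<0$
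symmetrically, with $X_{-d'}$ in place of $X_d$. The rescaled $P_I$ is a signed
sum of boundedly many products of $\#I$ such terms. It is therefore congruent to
a Laurent polynomial over $\Q$ with bounded exponents and coefficients of bounded
height. There are finitely many of these, and zero does not occur because
$P_I\not\equiv0\bmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Define $\U$ by the following conditions, for all $i$ and all $\la\in R$: the
coefficients $b_{i,d_i}$ and $b_{i,-d_i'}$ are nonzero, and no member of the set
$\mathcal S$ attached to $(d_i,d_i',\lambda_i)$ vanishes at $(b_{il})_l$. This is
a dense open subset defined over $\Q$.

Let $f\in\U(\overline\Q)$. For large $p$ its coefficients are integral at $\p$,
and the finitely many nonzero algebraic numbers just listed are units at $\p$. By
Lemma \ref{finite}, $f\bmod\p$ is then good. Since $a\le[\Q_f:\Q]$, we conclude
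by \eqref{good}.
\end{proof}

\begin{rem}
Choosing another nontrivial additive character of $k$ amounts to multiplying $f$
by an element of $k^\times$. As $\HH_p$ is homogeneous, both theorems hold for
any such choice.
\end{rem}

\begin{rem}
Blache also considers, in case {\it i/}, sums twisted by a multiplicative
character of order $s$. For split $f$, the change of variables $y_i=\x^{\f_i}$
turns such a sum into a single product $\prod S_r(g_i,\lambda_i)$. With the
twisted Hodge bound of \cite{AS2} in place of \eqref{hodge}, our proofs then give
his statements for $p\equiv1\bmod s$, hence for all large $p$ when the character
is quadratic.

We do not prove the twisted statements for the other classes modulo $s$. They are
not needed for the theorems above, and with the slopes listed in \cite{B} they do
not hold in general. Indeed, take $p=3m-1$, $q=p^2$, the cubic character
$\chi=\omega^{-m(p-1)}$, and $K(b)=\sum_{x\in k^\times}\chi(x)\psi_1(x+b/x)$.
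Then $\sum_{b\in k^\times}\omega(b)^{-m}K(b)$ is the product of the Gauss sums of
$\omega^{-m}$ and $\omega^{-mp}$. By Stickelberger's theorem it has $q$-adic
valuation $m/(p-1)$. So the first generic slope for $[-1,1]$ and $\chi$ is at
most $m/(p-1)$, which tends to $\frac13$, whereas the listed slopes are
$\frac12,\frac12$.
\end{rem}

\end{document}
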